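\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{A short proof of the derived classification of symmetric special biserial algebras of genus 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Antipov, symmetric SB-algebras of genus 0 are classified up to derived equivalence by the perimeters of the faces and the multiplicities of the vertices of their Brauer complexes. We give a short proof. It uses one transformation, the slide of a Brauer graph along a subgraph. Slides commute with the deletion of an edge, which allows a direct induction on the number of edges. The slide along a single edge interchanges the multiplicities of its ends.
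\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the derived classification of symmetric special biserial algebras (SB-algebras) whose Brauer graph lies on a sphere. Antipov~\cite{A} proved that the multiset of perimeters of faces and the multiset of multiplicities of vertices are complete invariants. His proof moves one edge at a time. It brings bipartite and non-bipartite graphs to different reduced forms, compares the latter through their dual trees, and then rearranges the multiplicities in each case by sequences of pictures. Opper and Zvonareva~\cite{OZ} later classified the algebras of every genus, using $A_\infty$-categories and the orbits of line fields under the mapping class group. The proof below needs neither reduced forms nor these tools.

\begin{itemize}
\item Sections 2 and 3 show that the two multisets are invariants. Here we follow the known route, through almost split sequences and the center \cite{A0,A,AZ}. The center has an exceptional case in characteristic 2, pointed out in~\cite{LCLX}; a parity count disposes of it.

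\item In Section 4 we slide a Brauer graph along an arbitrary subgraph. This is the generalized Kauer move of Soto~\cite{S1,S2}, which extends the one-edge moves of Kauer~\cite{K} and Antipov~\cite{A}. Soto proves that it gives a derived equivalence by means of coverings, when the multiplicities are invertible in the field. We give a direct proof in every characteristic (Proposition~\ref{correspondence}). We also show that the slide acts on the faces by a substitution of letters (Lemma~\ref{faces}).

\item Section 5 contains the main simplification. A slide of $\Gamma-e$ is also a slide of $\Gamma$, with $e$ carried along. So we can make two chosen faces adjacent, delete an edge between them, and apply induction (Proposition~\ref{main}). The multiplicities can be ignored throughout, since slides permute them arbitrarily (Lemma~\ref{swap}). The classification is Theorem~\ref{theorem}.
\end{itemize}

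Besides the presentation of the algebras and textbook facts, we use only Rickard's theorems and the Butler--Ringel description of almost split sequences over string algebras. The ground field $K$ is algebraically closed, of any characteristic. Over an arbitrary field the theorem is false (Remark~\ref{real}).

\section{Brauer complex}

\subsection{Definitions and notation}

A {\it Brauer graph} $\Gamma$ is given by a finite nonempty set of {\it half-edges}, an involution $h\mapsto\bar h$ without fixed points, and a permutation $\sigma$. The {\it edges} are the pairs $\{h,\bar h\}$, and their number is denoted by $n$. The {\it vertices} are the cycles of $\sigma$, and each vertex $v$ has a {\it multiplicity} $m(v)\geq1$. Graphs are assumed connected. The {\it faces} are the cycles of the permutation
$$\varphi(h)=\sigma(\bar h),$$
and the {\it perimeter} of a face is its length. We write vertices and faces as cyclic words in the half-edges. The faces determine $\sigma$.

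Take a polygon for each face, with sides labeled by its letters, and glue the side $h$ to the side $\bar h$. The result is the {\it Brauer complex}, a closed oriented surface with 1-skeleton $\Gamma$. If it is a sphere, we say that $\Gamma$ is {\it plane}, or of {\it genus} 0.

The algebra $\Lambda=\Lambda(\Gamma)$ is given by a quiver whose vertices are the edges of $\Gamma$. For each half-edge $h$ there is an arrow $\alpha_h$ from the edge of $h$ to the edge of $\sigma h$. Paths and maps are composed from right to left. For $k\geq1$ put $\alpha_h^{(k)}=\alpha_{\sigma^{k-1}h}\cdots\alpha_{\sigma h}\alpha_h$. We say that this path {\it leaves at} $h$ and {\it arrives at} $\sigma^kh$. For $h\in v$ put $N_h=m(v)\deg v$. The relations are
\begin{align}
\alpha_{\overline{\sigma h}}\,\alpha_h&=0, \tag{R1}\\
\alpha_h^{(N_h)}&=\alpha_{\bar h}^{(N_{\bar h})}. \tag{R2}
\end{align}
Thus a path arriving at $g$, followed by a path leaving at $\bar g$, is zero. The basic, indecomposable, non-simple symmetric SB-algebras are exactly the algebras $\Lambda(\Gamma)$; see~\cite{Sch}.

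For $e=\{h,\bar h\}$ let $s_e=s_h$ be the common value in (R2). The idempotents $1_e$, the elements $s_e$ and the paths $\alpha_h^{(k)}$ with $0<k<N_h$ form a basis of $\Lambda$. The $s_e$ span the socle. The linear form $t$ that equals 1 on each $s_e$ and 0 on the rest of the basis satisfies $t(ab)=t(ba)$.

Let $P_e=P_h=1_e\Lambda$. We identify $\Hom(P_e,P_f)$ with the span of the paths from $e$ to $f$. Let $\nu_v$ be the additive function on projective modules with $\nu_v(P_e)=|e\cap v|$. Counting basis elements gives
\begin{equation}\label{cartan}
\dim\Hom(P,Q)=\sum_v m(v)\,\nu_v(P)\,\nu_v(Q)
\end{equation}
for projective $P$ and $Q$. In particular, $\dim\Lambda=\sum_v m(v)(\deg v)^2$.

We use the following results of Rickard~\cite{R1,R2}. An algebra is derived equivalent to the endomorphism algebra of any tilting complex over it. Derived equivalent algebras have isomorphic centers and equivalent categories of perfect complexes; in particular, $n$ is an invariant. If they are self-injective, their stable categories are equivalent as triangulated categories.

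\subsection{Invariants of stable equivalence}

\begin{proposition}\label{perimeters}
For $n\geq2$, the multiset of those perimeters that are at least $3$ is invariant under derived equivalence.
\end{proposition}

\begin{proof}
For a half-edge $g$ let $M_g$ be the cokernel of the map into $P_g$ given by the arrow arriving at $g$. The kernel of $\alpha_{\bar g}\colon P_g\to P_{\varphi g}$ is spanned by the paths arriving at $g$. So there is an exact sequence
$$0\to M_g\to P_{\varphi g}\to M_{\varphi g}\to0,$$
and $\Omega M_{\varphi g}\cong M_g$. The modules $M_g$ are pairwise non-isomorphic. Indeed, the top of $M_g$ determines the edge $\{g,\bar g\}$. As $n\geq 2$, we may assume $N_{\bar g}>1$. Then the arrow arriving at $\bar g$ annihilates $M_{\bar g}/\Rad^2M_{\bar g}$ but not $M_g/\Rad^2M_g$. Hence each face gives an $\Omega$-orbit whose length is its perimeter.

Call an indecomposable non-projective module a {\it mouth module} if the middle term of the almost split sequence ending in it has exactly one non-projective indecomposable summand. Triangle equivalences of stable categories preserve this property. The almost split sequences over $\Lambda$ are those over the string algebra $\Lambda/\Soc\Lambda$, together with the sequences
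$$0\to\Rad P_e\to P_e\oplus\Rad P_e/\Soc P_e\to P_e/\Soc P_e\to0.$$
A sequence of the second kind ends in a mouth module exactly when $P_e$ is uniserial. This gives the modules $M_g$ with $N_g=1$.

Over a string algebra, the almost split sequences with indecomposable middle term are as follows~\cite{BR}. There is one for each arrow, ending in the cokernel of the corresponding map of indecomposable projectives. All the others end in band modules $M$, and these satisfy $\tau M\cong M$. In our case the cokernels are the $M_g$ with $N_g>1$. Since $\tau=\Omega^2$ over a symmetric algebra, the band modules lie in $\Omega$-orbits of length at most 2.

So the perimeters that are at least 3 are precisely the lengths of those $\Omega$-orbits of mouth modules that have at least 3 elements.
\end{proof}

\section{The center and the multiplicities of vertices}

In this section $\Gamma$ is plane and $n\geq2$. Let $Z$ be the center of $\Lambda$, and let $f_p$ be the number of faces of perimeter $p$. For each vertex $v$ and each face $(h)$ of perimeter 1 put
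$$x_v=\sum_{h\in v}\alpha_h^{(\deg v)},\qquad q_h=\alpha_h^{(N_h-1)}.$$
Put $\varepsilon=1$ if $\chr K=2$ and $\Gamma$ has only one vertex, whose multiplicity is greater than 1. Otherwise put $\varepsilon=0$.

\begin{proposition}\label{center}
{\bf 1.} The elements $1$, $s_e$, $q_h$ and $x_v^j$ with $0<j<m(v)$ form a basis of $Z$.

\smallskip\noindent{\bf 2.} $\dim\Soc Z=n+f_1+\varepsilon$. For $j\geq1$, the $j$-th radical layer of $Z/\Soc Z$ has dimension equal to the number of vertices with $m(v)>j+\varepsilon$.
\end{proposition}

\begin{proof}
{\bf 1.} The listed elements are independent, and they commute with the idempotents and the arrows. For $q_h$, note that the only arrow not annihilating it is $\alpha_{\bar h}$, and both products equal $s_h$.

As $\Lambda$ is indecomposable, $Z$ is local. So it remains to consider a central element $z=\sum c(h,k)\alpha_h^{(k)}$, where $0<k<N_h$. Only closed paths occur in $z$, so $c(h,k)\neq0$ implies $\sigma^kh\in\{h,\bar h\}$. For $k=N_h-1$ this means that $\sigma^{-1}h$ is $h$ or $\bar h$, and the path is $x_v^{m(v)-1}$ or $q_h$ respectively.

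For $k<N_h-1$, commuting $z$ with the sum of all arrows gives $c(\sigma h,k)=c(h,k)$. So this coefficient is constant on each vertex $v$. Suppose it is nonzero. Then either $\deg v$ divides $k$, and these terms add up to a multiple of a power of $x_v$, or $\sigma^kh=\bar h$ for all $h\in v$. In the second case all edges are loops at $v$ and any two of them cross there, which is impossible on a sphere.

\smallskip
{\bf 2.} A vertex carrying a loop has degree at least 3. Hence the $q_h$, like the $s_e$, annihilate all elements of the basis other than 1. Further, $x_vx_w=0$ for $v\neq w$, and $x_v^{m(v)}=\sum_{h\in v}s_h$. This sum vanishes exactly when $\chr K=2$ and all edges at $v$ are loops, so that $v$ is the only vertex. Therefore $\Soc Z$ has a basis formed by the $s_e$, the $q_h$ and, if $\varepsilon=1$, the element $x_v^{m(v)-1}$. The quotient has basis $1$ and $x_v^j$ with $0<j<m(v)-\varepsilon$, and the claim follows.
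\end{proof}

\begin{corollary}\label{necessity}
Plane Brauer graphs with $n\geq2$ whose algebras are derived equivalent have the same multisets of perimeters and of multiplicities.
\end{corollary}

\begin{proof}
The numbers $n$, $f_3,f_4,\dots$ and $f_1+\varepsilon$ are invariant. The equality $2n=\sum_p pf_p$ determines the parity of $f_1$, hence $\varepsilon$ and $f_1$, and then $f_2$. Euler's formula now gives the number of vertices. Proposition~\ref{center} gives the multiplicities greater than $1+\varepsilon$, and the remaining ones are equal to $1+\varepsilon$.
\end{proof}

\section{Tilting complexes associated with subgraphs}

Let $\Gamma$ be any Brauer graph and let $\Delta$ be a nonempty set of its edges. We also write $\Delta$ for the set of their half-edges. If the vertex of $h$ meets $\Delta$, let $h^+$ be the first of $\sigma h,\sigma^2h,\dots$ that belongs to $\Delta$. Let $u_h\colon P_h\to P_{h^+}$ be the shortest path leaving at $h$ and arriving at $h^+$.

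\subsection{Definition of the complex}

For $h\in\Delta$ put $U_h=P_h$. For $h\notin\Delta$ put $U_h=P_{h^+}$ if the vertex of $h$ meets $\Delta$, and put $U_h=0$, $u_h=0$ if it does not. For an edge $e=\{h,\bar h\}$ define a complex $T_e=T_h$ in degrees $-1$ and $0$ by
$$
T_e=(0\to P_e)\ \text{ if } e\in\Delta,\qquad
T_e=\bigl(P_e\xrightarrow{\ \partial=(u_h,\,u_{\bar h})\ }U_h\oplus U_{\bar h}\bigr)\ \text{ if } e\notin\Delta.
$$
In both cases $U_h$ is a summand of $T_h^0$. The sum $T=\bigoplus_eT_e$ is a complex of the kind introduced by Okuyama and Rickard.

\begin{proposition}
$T$ is a tilting complex.
\end{proposition}

\begin{proof}
For $e\notin\Delta$ the cone of the inclusion $T_e^0\to T_e$ is homotopy equivalent to $P_e[1]$. So the summands of $T$ generate the perfect complexes. Every nonzero path from $e=\{h,\bar h\}\notin\Delta$ to an edge of $\Delta$ begins with $u_h$ or $u_{\bar h}$. Hence every map $T^{-1}\to T^0$ factors through $\partial$, and $\Hom(T,T[1])=0$. For perfect complexes over a symmetric algebra, $\Hom(X,Y)$ is dual to $\Hom(Y,X)$. So $\Hom(T,T[-1])=0$ as well.
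\end{proof}

\subsection{Slides of Brauer graphs}

A vertex that meets $\Delta$ has the form $(w_{d_1}d_1\,w_{d_2}d_2\cdots w_{d_k}d_k)$, where $d_i\in\Delta$ and the words $w_{d_i}$, possibly empty, have no letters from $\Delta$. This defines a word $w_d$ for each half-edge $d\in\Delta$.

\begin{definition}
The {\it slide of $\Gamma$ along $\Delta$} is the graph $\Gamma^\Delta$ obtained by the replacement
$$(w_{d_1}d_1\,w_{d_2}d_2\cdots w_{d_k}d_k)\ \longmapsto\ (d_1w_{\bar d_1}\,d_2w_{\bar d_2}\cdots d_kw_{\bar d_k})$$
at every vertex that meets $\Delta$. The other vertices and all multiplicities are kept. We denote the permutations of $\Gamma^\Delta$ by $\sigma'$ and $\varphi'$.
\end{definition}

In other words, each bunch $w_d$ slides along the edge of $d$ to its other end. In particular $\Gamma^\Delta$ is connected. Define a permutation $\theta$ of the half-edges by
$$\theta(d)=(\bar d)^+\ \text{ for } d\in\Delta,\qquad \theta(h)=h\ \text{ for } h\notin\Delta.$$
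On $\Delta$ it is the face permutation of the subgraph $\Delta$ with its induced cyclic orders.

\begin{lemma}\label{faces}
The faces of $\Gamma^\Delta$ are obtained from those of $\Gamma$ by applying $\theta$ to every letter. Consequently a slide preserves the perimeters and the genus, and it can be undone by repeating it.
\end{lemma}

\begin{proof}
Consecutive letters $x\,y$ at a vertex express the equality $\varphi(\bar x)=y$. Let $c\in\Delta$ and $d=c^+=\theta(\bar c)$. The stretch $c\,w_d\,d$ at a vertex of $\Gamma$ gives rise to the stretch $\bar d\,w_d\,\theta(d)$ at a vertex of $\Gamma^\Delta$. The second stretch expresses the same equalities as the first, except that the argument $\bar c$ is replaced by $\theta(\bar c)$ and the value $d$ by $\theta(d)$. These stretches cover all consecutive pairs at the vertices meeting $\Delta$, and nothing changes at the other vertices. Hence $\varphi'\theta=\theta\varphi$.

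The numbers of vertices, edges and faces are unchanged, so the genus is too. The cyclic orders on $\Delta$, and hence $\theta$, are the same in $\Gamma^\Delta$ as in $\Gamma$. So repeating the slide as many times as the order of $\theta$ returns us to $\Gamma$.
\end{proof}

\subsection{The endomorphism algebra}

\begin{proposition}\label{correspondence}
$\End(T)\cong\Lambda(\Gamma^\Delta)$. Thus $\Lambda(\Gamma)$ and $\Lambda(\Gamma^\Delta)$ are derived equivalent.
\end{proposition}

\begin{proof}
We construct a homomorphism $\Lambda(\Gamma^\Delta)\to\End(T)$, show that it is injective, and compare dimensions.

\smallskip
{\bf 1. Arrows.} For $d\in\Delta$, call the stretch $d\,w_{\bar d}$ of $\Gamma^\Delta$ the {\it block} of $d$. Every $h$ in this block has $U_h=P_d$. If moreover $h\neq d$, then $u_h$ arrives at $\bar d$.

Let $h$ be any half-edge and $g=\sigma'h$. We define $\beta_h\colon T_h\to T_g$. In degree 0 it is the composite
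$$T_h^0\twoheadrightarrow U_h\longrightarrow U_g\hookrightarrow T_g^0.$$
If $g\notin\Delta$, then $U_h=U_g$ and the middle map is the identity. If $g\in\Delta$, then $h$ ends the block of some $d$ with $d^+=g$, and the middle map is $u_d$. In degree $-1$ we take $\alpha_h$ if $h,g\notin\Delta$ (in this case $g=\sigma h$), and 0 otherwise.

This is a chain map. For $h\in\Delta$ there is nothing to check. For $h,g\notin\Delta$ we have $u_g\alpha_h=u_h$ and $u_{\bar g}\alpha_h=0$. For $h\notin\Delta$ and $g\in\Delta$ we have $u_du_h=0$.

\smallskip
{\bf 2. Relation (R1).} We show that $\beta_{\bar g}\beta_h$ is null-homotopic. Let $g\notin\Delta$. In degree 0, $\beta_h$ lands in $U_g$, which $\beta_{\bar g}$ annihilates. In degree $-1$, either a factor is zero or the product is $\alpha_{\bar g}\alpha_h=0$.

Now let $g=d^+\in\Delta$, with $d$ as above. The product is zero in degree $-1$. If $w_g$ is empty, then $\beta_{\bar g}=u_{\bar g}$, and $u_{\bar g}u_d=0$. Otherwise $w_g$ begins with $b=\sigma d$, and $\beta_{\bar g}$ is the inclusion of $P_g=U_b$ into $T_b^0$. Consider
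$$\eta\colon T_h^0\twoheadrightarrow U_h=P_d\xrightarrow{\ \alpha_d\ }P_b=T_b^{-1}.$$
Since $u_b\alpha_d=u_d$ and $u_{\bar b}\alpha_d=0$, the map $\partial\eta$ is the degree 0 component of $\beta_{\bar g}\beta_h$. Also $\eta\partial=0$, because $\alpha_du_h=0$ when $h\neq d$. So $\eta$ is the required homotopy.

\smallskip
{\bf 3. Relation (R2).} Let $v$ be the vertex of $h$ in $\Gamma^\Delta$, and let $e=\{h,\bar h\}$. Let $z_h$ be the product of the maps $\beta$ going $m(v)$ times around $v$, starting at $h$. For $e\notin\Delta$, let $y_e$ be the endomorphism of $T_e$ that is $s_e$ in degree $-1$ and zero in degree 0.

Suppose that $v$ meets $\Delta$. Then $z_h$ is zero in degree $-1$. In degree 0 it is the composite $T_h^0\twoheadrightarrow U_h\to U_h\hookrightarrow T_h^0$ whose middle map is the socle element. For $e\in\Delta$ this says that $z_h=s_e$. For $e\notin\Delta$, let $\eta\colon T_h^0\twoheadrightarrow U_h\to P_h$ be given by the path leaving at $h^+$ that completes $u_h$ to $s_h$. This path has positive length and arrives at $h$, so $u_{\bar h}\eta=0$. Hence $\partial\eta+\eta\partial=z_h+y_e$, and $z_h=-y_e$ in $\End(T)$.

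If $v$ does not meet $\Delta$, then $z_h=y_e$. At each such vertex we multiply one of the maps $\beta$ by an $m(v)$-th root of $-1$. This does not affect (R1), and now $z_h=-y_e$ here too. So $z_h=z_{\bar h}$ for all $h$, and we obtain the homomorphism.

\smallskip
{\bf 4. Injectivity.} A nonzero ideal of $\Lambda(\Gamma^\Delta)$ contains the socle element of some edge $e$. The image of this element is $s_e\neq0$ for $e\in\Delta$, and $-y_e$ otherwise. Suppose that $\eta=(\eta_1,\eta_2)$ is a null-homotopy of $y_e$. Then $\eta\partial=s_e$ and $\partial\eta=0$, which gives the contradiction
$$1=t(\eta_1u_h+\eta_2u_{\bar h})=t(u_h\eta_1)+t(u_{\bar h}\eta_2)=0.$$

{\bf 5. Dimensions.} Since $T$ is tilting, $\dim\End(T)$ is the Euler characteristic of the complex $\Hom^\bullet(T,T)$. By \eqref{cartan} it equals
$$\sum_vm(v)\bigl(\nu_v(T^0)-\nu_v(T^{-1})\bigr)^2.$$
If $v$ does not meet $\Delta$, the expression in parentheses is $-\deg v$. If $v$ meets $\Delta$, it is
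$$\sum_{d\in v\cap\Delta}\bigl(1+|w_d|+|w_{\bar d}|\bigr)-\sum_{d\in v\cap\Delta}|w_d|=\sum_{d\in v\cap\Delta}\bigl(1+|w_{\bar d}|\bigr).$$
In both cases it is, up to sign, the degree of $v$ in $\Gamma^\Delta$. So $\dim\End(T)=\dim\Lambda(\Gamma^\Delta)$.
\end{proof}

\section{Algebras of genus 0}

Adapting the term used in~\cite{A}, we call two Brauer graphs {\it chain equivalent} if a sequence of slides takes one of them to a graph isomorphic to the other. By Lemma~\ref{faces} this is an equivalence relation.

\begin{lemma}\label{swap}
Permuting the multiplicities of the vertices of a Brauer graph gives a chain equivalent graph.
\end{lemma}

\begin{proof}
Slide along a single edge $\{d,\bar d\}$ that is not a loop. Its ends $(w_d\,d)$ and $(w_{\bar d}\,\bar d)$ become $(d\,w_{\bar d})$ and $(\bar d\,w_d)$ respectively. After exchanging the names $d$ and $\bar d$, this is the original graph with the multiplicities of the two ends interchanged. As the graph is connected, these transpositions generate all permutations of the vertices.
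\end{proof}

This move is a half-twist about the edge, as in the braid group action of Rouquier and Zimmermann~\cite{RZ}. We now disregard multiplicities until the final theorem. Instead we number the faces, and a slide passes the number of a face $F$ to the face $\theta F$.

\begin{definition}
An edge $e=\{h,\bar h\}$ of a plane graph with $n\geq2$ is {\it removable} in either of the following cases.
\begin{enumerate}
\item[a.] It separates two different faces $(h\,A)$ and $(\bar h\,B)$, where $A$ and $B$ are words.
\item[b.] It is a leaf, so that it lies in a face $(h\,\bar h\,A)$. Here we let $B$ be the empty word.
\end{enumerate}
\end{definition}

Deleting a removable edge, together with the dangling vertex in case b, leaves a plane graph $\Gamma-e$. The faces at $e$ are replaced by the single face $(AB)$, and the other faces are unchanged. Conversely, in each of the two cases $\Gamma$ is determined by $\Gamma-e$ and the words $A$, $B$.

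\begin{lemma}\label{lift}
Let $e$ be removable, and let $\Delta$ be a nonempty set of edges of $\Gamma-e$.

\smallskip\noindent{\bf 1.} The edge $e$ is removable in $\Gamma^\Delta$, in the same way and with the words $\theta A$, $\theta B$. Moreover, $\Gamma^\Delta-e=(\Gamma-e)^\Delta$.

\smallskip\noindent{\bf 2.} If $\Delta$ consists of all edges other than $e$, the slide keeps all faces of $\Gamma-e$ and shifts the words $A$ and $B$ one step along the cyclic word $(AB)$.
\end{lemma}

\begin{proof}
The permutation $\theta$ fixes $h$ and $\bar h$ and depends only on the cyclic orders on $\Delta$. So it is the same for $\Gamma$ and for $\Gamma-e$, and part 1 follows from Lemma~\ref{faces}. In part 2, $\theta$ is the face permutation of $\Gamma-e$.
\end{proof}

We call the slide in part 2 the {\it rotation} of $e$.

\begin{lemma}\label{adjacent}
Let $F\neq G$ be faces of a plane graph, and let $F$ have perimeter at least $2$. Then a sequence of slides makes $F$ and $G$ share an edge.
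\end{lemma}

\begin{proof}
Take a shortest chain of faces $F=F_0,F_1,\dots,F_k=G$ in which neighbors share an edge, and suppose that $k\geq2$. Write $F_0=(h\,A)$ and $F_1=(\bar h\,B)$. Some letter $b$ of $B$ has $\bar b\in F_2$. Since $A$ is nonempty, several rotations of $\{h,\bar h\}$ bring $b$ into $A$. They do not change $F_2,\dots,F_k$, so the chain becomes shorter. Repeat until $k=1$.
\end{proof}

\begin{proposition}\label{main}
Let $\Gamma_1$ and $\Gamma_2$ be plane graphs with faces numbered $1,\dots,r$, such that faces with the same number have the same perimeter. Then $\Gamma_1$ and $\Gamma_2$ are chain equivalent as graphs with numbered faces.
\end{proposition}

\begin{proof}
We use induction on $n$, which is half the sum of the perimeters. For $n=1$ the faces are $(h\,\bar h)$, or $(h)$ and $(\bar h)$, and the two graphs are isomorphic. Let $n\geq2$. We first choose a removable edge $e_i=\{h_i,\bar h_i\}$ in each $\Gamma_i$.

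If $r=1$, both graphs are trees by Euler's formula, and we choose leaves. Let $r\geq2$. A connected graph whose faces all have perimeter 1 has only one edge, so we may assume that face 1 has perimeter at least 2. By Lemma~\ref{adjacent} we may assume that faces 1 and 2 share an edge in both graphs. We choose this edge, with $h_i$ in face 1.

In both cases the corresponding words satisfy $|A_1|=|A_2|$ and $|B_1|=|B_2|$. Give the face $(A_iB_i)$ of $\Gamma_i-e_i$ the number 1. By induction, a sequence of slides takes $\Gamma_1-e_1$ to a graph isomorphic to $\Gamma_2-e_2$, respecting the numbers. Apply the slides along the same sets of edges to $\Gamma_1$. By part 1 of Lemma~\ref{lift}, after renaming half-edges we have $h_1=h_2$, $\Gamma_1-e_1=\Gamma_2-e_2$ and $(A_1B_1)=(A_2B_2)$, and the lengths of the words have not changed. Rotating $e_1$ several times, we reach $A_1=A_2$ and $B_1=B_2$. Then $\Gamma_1=\Gamma_2$.
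\end{proof}

One algebra needs a word of caution; see \cite[Lemma 3.1]{AZ}. A loop of multiplicity 1 gives $K[x,y]/(x^2,y^2)$, and an edge with two ends of multiplicity 2 gives $K[x,y]/(xy,x^2-y^2)$. For $\chr K\neq2$ these algebras are isomorphic, as the generators $x\pm\sqrt{-1}\,y$ of the second one show. So this algebra has two Brauer complexes, and we agree to assign the loop to it.

\begin{theorem}[Antipov]\label{theorem}
Two symmetric SB-algebras of genus $0$ are derived equivalent exactly when the multisets of perimeters of faces of their Brauer complexes coincide and the multisets of multiplicities of vertices coincide.
\end{theorem}

\begin{proof}
Suppose that the multisets coincide. By Proposition~\ref{main}, slides take the first Brauer graph to the second one with its multiplicities permuted. By Lemma~\ref{swap}, further slides put the multiplicities in place. By Proposition~\ref{correspondence}, the algebras are derived equivalent.

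For $n\geq2$ the converse is Corollary~\ref{necessity}. Let $n=1$. Then $\dim\Lambda$ is an invariant, being the value of the Euler form on a generator of the Grothendieck group of perfect complexes. The center is also an invariant. Hence commutativity is preserved, and derived equivalent commutative algebras are isomorphic.

The non-commutative algebras come from a loop of multiplicity $m\geq2$ and are distinguished by their dimension $4m$. An edge with ends of multiplicities $a\geq b$ gives $K[x,y]/(xy,x^a-y^b)$, of dimension $a+b$ and Loewy length $a+1$. The loop of multiplicity 1 gives dimension 4 and Loewy length 3. So the only possible coincidence is the pair discussed before the theorem. For $\chr K\neq2$ it is covered by our convention. For $\chr K=2$ the two algebras are not isomorphic, since all elements of the radical have square zero in the first but not in the second.
\end{proof}

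\begin{remark}\label{real}
The roots of $-1$ in Proposition~\ref{correspondence} cannot be avoided: the theorem fails over $\mathbb R$. Take the path and the star with three edges and all multiplicities 2. Each has one face, of perimeter 6. The computation of the center in Proposition~\ref{center} holds over any field. For $J=\Rad Z$, it shows that the $x_v$ form a basis of $J/J^2$. Color the vertices so that each edge joins a black and a white one. The linear forms $\lambda$ on $J^2$ give the quadratic forms
$$\lambda\Bigl(\bigl(\textstyle\sum_v c_vx_v\bigr)^2\Bigr)=\sum_v\lambda_vc_v^2,\qquad\text{subject only to}\quad \sum_{v\ \mathrm{black}}\lambda_v=\sum_{v\ \mathrm{white}}\lambda_v.$$
Up to a scalar, the semidefinite forms of rank 2 among them correspond to pairs of vertices of different colors. The path has four such pairs and the star has three, so the centers are not isomorphic.
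\end{remark}

\end{document}
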